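# Small deviations of smooth stationary Gaussian processes: expansions in the uniform norm and a universal constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aurzada, Ibragimov, Lifshits and van Zanten found the order of the uniform small deviation function of the stationary Gaussian processes with spectrum $e^{-|u|^\nu}$. We obtain asymptotic expansions. The main tool is an asymptotically exact comparison: after an explicit time change, a uniform ball of radius $r$ is as likely as an $L_2$-ball of radius $(\sqrt\gamma+o(1))r$, where $\gamma$ is a universal constant. We also answer their question about Tsirelson's bound. It is sharp up to the factor $e$ under a monotonicity condition, and it can have the wrong order without one.

## 1. Introduction

All processes are real and centered, and norms are taken on $[0,1]$ unless the function lives on the frequency axis. Put $L=\log(1/r)$ and
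$$\varphi(X,r)=-\log P(\|X\|_\infty\le r),\qquad \varphi_2(X,r)=-\log P(\|X\|_2\le r).$$
A spectral density $f$ corresponds to the covariance $\int e^{itu}f(u)\,du$. Let $X_\nu$ be the stationary Gaussian process with density $e^{-|u|^\nu}$, or $\mathbf 1_{[-1,1]}$ if $\nu=\infty$. Let $\tilde X_\nu$ have spectral measure $\sum_k e^{-|k|^\nu}\delta_{2\pi k}$.

### Previous results

The main theorems of [1] state that
$$\varphi(X_\nu,r)\asymp L^{1+1/\nu}\ \ (\nu\le1),\qquad \varphi(X_\nu,r)\asymp \frac{L^2}{\log L}\ \ (\nu>1),\qquad \varphi(\tilde X_\nu,r)\asymp L^{1+1/\nu}.$$
That paper also conjectures that Tsirelson's lower bound for $\varphi$ has the right order for densities whose decay lies between polynomial and stretched exponential. It gives non-matching bounds for the test process $Y_\alpha$ with density $\exp\{-(\log_+|u|)^\alpha\}$, $\alpha>1$.

Using Widom's eigenvalue asymptotics [20], Nazarov [13] found the leading term of $\varphi_2(X_\nu,r)$, including its constant. Karol' and Nazarov [4] extended this to other densities, including that of $Y_\alpha$. Kühn [8] found the order for Gaussian kernels in every dimension. For the general theory see [7, 12].

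Transfers from $L_2$ to the uniform norm appear in [2] and in the work of Letwin and Sawhney [9]. The latter obtain the leading constant for a related analytic process, losing a power of $L$ in the radius. The *leading* terms in Theorem 1 agree with the $L_2$ ones and are within reach of such arguments. The further terms are not: losing a power of $L$ in the radius costs an error of order $N\log N$, where $N$ is the effective dimension defined below. We reach precision $o(N)$. To my knowledge, no term beyond the first was known in the uniform norm for any of these processes.

### New results

Let $B_\infty\subset B_2\subset C[0,1]$ be the unit balls of the two norms. Let $\mathcal T_m$ be the space of real trigonometric polynomials of period 1 and degree at most $m$. Put $U_m=B_\infty\cap\mathcal T_m$ and $E_m=B_2\cap\mathcal T_m$. With $|\cdot|$ denoting volume, define
$$\gamma_m=\big(|U_m|/|E_m|\big)^{2/(2m+1)},\qquad \gamma=\lim_{m\to\infty}\gamma_m .$$
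Lemma 4 shows that the limit exists and that $0<\gamma\le 2/(\pi e)$. This ratio is the power efficiency of Shannon's peak-limited, band-limited channel [16]. Simulations in [14] give $\gamma_{50}\approx0.18$.

**Theorem 1.** As $r\to0$, the following hold.

**(a)** Let $0<\nu<1$ and $M=2L+\frac1\nu\log(2L)+\log\frac2{e\gamma}$. Then
$$\varphi(X_\nu,r)=\frac{\nu M^{1+1/\nu}}{2\pi(\nu+1)}+\frac{\nu M^2}{2\pi^2}\sum_{j\ge0}\frac1{(2j+1)(2j+1+\nu)}+o(L^{1/\nu}).$$

**(b)** Let $\mathbf K,\mathbf K'$ be the complete elliptic integrals for the modulus $\kappa=\tanh(\pi/2)$, and let $\beta=\pi\mathbf K'/\mathbf K$. Then
$$\varphi(X_1,r)=\frac L\beta\Big(L+\log L+\frac\beta4+\log\frac{2\pi}{e\gamma\mathbf K'\sqrt\kappa}\Big)+o(L).$$

**(c)** Let $1<\nu\le\infty$ and put
$$p=1-\frac1\nu,\qquad a_\nu=\Big(\frac{\sqrt\pi\,\Gamma(\nu/2)}{\Gamma((\nu+1)/2)}\Big)^{1/\nu},\qquad b=e\Big(\frac{a_\nu}8\Big)^{1/p},\qquad N=\frac{L}{p\log L},$$
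with $a_\infty=1$. Let $M=2L+\log\frac{8N}{e\gamma}-\frac1{16}\mathbf 1_{\{\nu=2\}}$, and define $W$ by $We^W=M/(2pb)$. Then
$$\varphi(X_\nu,r)=\frac{M^2}{8p}\Big(\frac1W+\frac1{2W^2}\Big)+\begin{cases}o(N),&2\le\nu\le\infty,\\ O(N^{2/\nu}),&1<\nu<2.\end{cases}$$

**(d)** For $0<\nu<\infty$, with $M$ given by the formula in (a),
$$\varphi(\tilde X_\nu,r)=\frac12\sum_{k\in\mathbb Z}(M-|k|^\nu)_++o(L^{1/\nu}).$$

Call a density $f=e^{-G}$ *intermediate* if $G$ is even and locally absolutely continuous, and for some $\theta\in(0,1)$,
$$0\le G'(u)\le Cu^{\theta-1}\quad(u>0),\qquad uG'(u)\to\infty\quad(u\to\infty).$$
Tsirelson's method replaces $f$ by $f(u)\mathbf 1_{[-u,u]}$ and samples with step $\pi/u$. It gives
$$\varphi(X,r)\ge \operatorname{Ts}(r):=\sup_{u>0}\frac u{2\pi}\log\frac{\pi uf(u)}{r^2}.$$
Write
$$\mathcal E(h)=\frac1{8\pi^2}\iint_{\mathbb R^2}\frac{(h(u)-h(v))^2}{(u-v)^2}\,du\,dv.$$

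**Theorem 2.** Let $X$ have an intermediate density. Let $l$ be the large solution of $lf(l)=r^2$, and put $M=G(l)+\log\frac2{e\gamma}$. Then
$$\varphi(X,r)=\frac1{4\pi}\int_{\mathbb R}(M-G)_++\frac12\mathcal E\big((M-G)_+\big)+o(l)\ \sim\ \frac1{2\pi}\int_0^luG'(u)\,du.\tag{1}$$
If $uG'(u)$ is eventually nondecreasing, then $\varphi\le(e+o(1))\operatorname{Ts}$. The constant $e$ is attained:
$$\varphi(Y_\alpha,r)\sim e\operatorname{Ts}(r)\sim\frac\alpha{2\pi}\,l(\log l)^{\alpha-1},\qquad (\log l)^\alpha-\log l=2L.$$
There is also an intermediate density for which $\limsup_{r\to0}\varphi/\operatorname{Ts}=\infty$.

Both theorems rest on a comparison principle that does not require stationarity. Let $X$ be a Gaussian element of $C[0,1]$ whose covariance operator $K$ on $L_2[0,1]$ has eigenvalues $\lambda_k$. Put
$$D(y)=\log\det(I+e^yK)=\sum_k\log(1+e^y\lambda_k).$$
Let $\mathcal B(\sigma,\Lambda)$ be the set of entire functions of exponential type at most $\sigma$ that are real on $\mathbb R$ and satisfy $|h(t)|\le\Lambda(1+|t|)$ there.

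**Theorem 3.** Let $N=N(r)\to\infty$ and $y_r=\log(N/r^2)$. Assume:

**(A)** For every fixed $c$, $D(y_r+c)-D(y_r)=cN+o(N)$.

**(B)** There is $\theta\in(0,1)$ with the following property. For all $\varepsilon,\eta>0$ there are symmetric convex sets $S_r$ such that $P(\operatorname{dist}_\infty(X/r,S_r)\le\eta)=e^{-o(N)}$ and, for small $r$, every $h\in S_r$ belongs to $\mathcal B\big((1+\varepsilon)\pi N,\ e^{N^\theta}(1+\|h\|_2)\big)$.

Then
$$\varphi(X,r)=\varphi_2(X,\sqrt\gamma\,r)+o(N)=\frac12D\Big(\log\frac N{e\gamma r^2}\Big)+o(N).\tag{2}$$

Condition (A) says that $N$ is the effective dimension. Condition (B) says that the effective bandwidth is at most the corresponding Nyquist frequency. We verify both for all the processes above, after a time change for $X_\nu$ with $\nu\ge1$.

Two things remain open. We have no closed form for $\gamma$. For $1<\nu<2$, formula (2) holds with error $o(N)$, but we evaluate its determinant only up to $O(N^{2/\nu})$.

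We use Anderson's inequality $P(X\in x+A)\le P(X\in A)$ and the Gaussian correlation inequality $P(X\in A\cap A')\ge P(X\in A)P(X\in A')$ [15]. Here $A,A'$ are closed symmetric convex sets. Constants $C$ may change from line to line.

## 2. The constant $\gamma$

The bound $\inf\gamma_m>0$ goes back to Kashin [5], and the upper bound below to Shannon.

**Lemma 4.** With $d=2m+1$,
$$|U_m+aE_m|\le e^{C\sqrt a\,d}|U_m|,\qquad 0<a\le1.\tag{3}$$
The limit $\gamma$ exists and lies in $(0,2/(\pi e)]$.

*Proof.* The set $\{\|h\|_2\le1,\ \|h'\|_2\le1\}$ can be covered by $e^{C/\varepsilon}$ uniform balls of radius $\varepsilon$ [3]. On $\mathcal T_m$ we have $\|h'\|_2\le\pi d\|h\|_2$. Hence $aE_m$ is covered by $e^{C\sqrt a\,d}$ translates of $2\sqrt a\,U_m$. This gives (3), and taking $a=1$ gives $\inf\gamma_m>0$.

Let $v_d^d$ be the volume of the ball of radius $\sqrt d$ in $\mathbb R^d$, so that $v_d\to\sqrt{2\pi e}$. Sampling at the points $j/d$ maps $E_m$ onto this ball and $U_m$ into $[-1,1]^d$. Thus $\gamma_m\le4/v_d^2$.

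To prove convergence, fix $m$. Let $\chi$ be the convolution of $\mathbf 1_{[0,1]}$ with the Fejér probability density whose spectrum is $[-2\pi\sqrt m,2\pi\sqrt m]$. Then $\chi\ge0$, $\sum_j\chi(\cdot-j)=1$, and $\varepsilon_m:=2\|1-\chi\|_2\to0$ as $m\to\infty$.

For large $n$, put $q=\lfloor n/(m+\sqrt m)\rfloor$. Take independent uniform elements $h_0,\dots,h_{q-1}$ of $U_m$, indexed modulo $q$, and set
$$F(t)=\sum_{j\in\mathbb Z}\chi(qt-j)h_j(qt),\qquad F_0(t)=h_{\lfloor qt\rfloor}(qt).$$
Then $F\in U_n$ and $\|F-F_0\|_2\le\varepsilon_m$. The function $F_0$ is uniformly distributed on a copy of $U_m^q$, and $\|F_0\|_2^2=q^{-1}\sum_{j<q}\|h_j\|_2^2$. Comparing volumes gives, for every $x\in L_2$,
$$P(\|F-x\|_2\le a)\le\Big(\frac{(a+\varepsilon_m)v_{qd}}{\sqrt{\gamma_m}\,v_d}\Big)^{qd}.$$
The integral of the left side over $x\in U_n+aE_n$ equals $|aE_n|$. By (3),
$$a\le e^{C\sqrt a}\sqrt{\gamma_n}\,\Big(\frac{(a+\varepsilon_m)v_{qd}}{\sqrt{\gamma_m}\,v_d}\Big)^{qd/(2n+1)}.$$
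Let $n\to\infty$ along a sequence realizing $\liminf\gamma_n$. Then let $m\to\infty$ along one realizing $\limsup\gamma_m$. We get $\limsup\gamma_m\le e^{2C\sqrt a}\liminf\gamma_m$. Finally let $a\to0$. ∎

## 3. Proof of Theorem 3

**Lemma 5.** Under (A), for every fixed $a>0$,
$$\varphi_2(X,ar)=\tfrac12D(y_r)-\tfrac N2-N\log a+o(N).$$

*Proof.* Let $y=y_r-2\log a$ and $Z=e^y\|X\|_2^2$. Then $Ee^{-Z/2}=e^{-D(y)/2}$, so $P(Z\le N)\le e^{N/2-D(y)/2}$. This gives the lower bound for $\varphi_2$.

Convexity and (A) give $D'(y)\sim N$. Under the probability measure proportional to $e^{-Z/2}dP$, the variable $Z$ has mean $D'(y)$ and variance at most $2D'(y)$. By Chebyshev's inequality,
$$P(|Z-N|\le\varepsilon N)\ge(1-o(1))\,e^{(1-\varepsilon)N/2-D(y)/2}.$$
Replace $a$ by $a/\sqrt{1+\varepsilon}$ and let $\varepsilon\to0$. ∎

**Lemma 6.** Fix $R,\eta>0$ and $\theta\in(0,1)$. As $\sigma\to\infty$, there is $m\sim\sigma/(2\pi)$ such that the restrictions to $[0,1]$ of the functions $h\in\mathcal B(\sigma,e^{\sigma^\theta})$ with $\|h\|_2\le R$ are covered by $e^{o(\sigma)}$ translates of $\mathcal T_m+\eta B_\infty$.

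*Proof.* Put $\Lambda=e^{\sigma^\theta}$, $\delta=(\log\sigma)^{-2}$ and $q=\lceil\delta^2\sigma\rceil$. Let $\varrho(s)$ be the probability density proportional to $(\sin(4s/\delta)/(4s/\delta))^{2q}$. Its type is $8q/\delta=o(\sigma)$, and
$$\zeta:=\Lambda\int_{|s|\ge\delta/2}(2+|s|)\varrho(s)\,ds\le C\Lambda(2\sin1)^{-2q}\to0.$$
Let $\chi=\mathbf 1_{[\delta/2,1-\delta/2]}*\varrho$. By Poisson summation, $\sum_j(\chi h)(\cdot+j)$ lies in $\mathcal T_m$ with $m=\lceil(\sigma+8q/\delta)/2\pi\rceil$. On $[0,1]$ it differs from $\chi h$ by at most $\zeta$. Also $|(1-\chi)h|\le\zeta$ on $[\delta,1-\delta]$.

It remains to treat the two end intervals. By the Phragmén–Lindelöf principle, $|h(z)|\le C\Lambda(1+|z|)e^{\sigma|\operatorname{Im}z|}$. Let $J=\lceil4\sigma\delta\rceil$. By Cauchy's estimates on discs of radius $3\delta$, the Taylor polynomials of degree less than $J$ at $0$ and $1$ approximate $h$ on $[0,\delta]$ and $[1-\delta,1]$ within $C\Lambda e^{3\sigma\delta}3^{-J}=o(1)$.

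Expand these polynomials in the orthonormal Legendre bases of the two intervals. The coefficients are bounded by $R+1$, and the basis functions by $\sqrt{2J/\delta}$. Rounding the coefficients to multiples of $\sigma^{-2}$ divides our functions into at most $(C\sigma^2)^{2J}=e^{o(\sigma)}$ classes.

Two functions $h_1,h_2$ in one class differ by $o(1)$ on both end intervals. Hence $\|(1-\chi)(h_1-h_2)\|_\infty=o(1)$, and so $\operatorname{dist}_\infty(h_1-h_2,\mathcal T_m)=o(1)$. ∎

*Proof of Theorem 3.* Fix $\varepsilon,\eta\in(0,1)$ and $R\ge1$, and put $\xi=X/r$. Let $A\subset RB_2$ be closed, symmetric and convex. Apply (B) with $\eta/4$. By the correlation inequality, the set $A'=A\cap\{\operatorname{dist}_\infty(\cdot,S_r)\le\eta/4\}$ satisfies
$$P(\xi\in A)\le e^{o(N)}P(\xi\in A').$$
By Lemma 6, $A'$ is covered by $e^{o(N)}$ sets $z+\mathcal T_m+\eta B_\infty$, where $d=2m+1\sim(1+\varepsilon)N$.

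Let $Q$ be a symmetric convex body in $\mathcal T_m$, and put $A_z=(A+\eta B_\infty-z)\cap\mathcal T_m$. Suppose $\xi\in A\cap(z+\mathcal T_m+\eta B_\infty)$. Then $\|\xi-z-v\|_\infty\le\eta$ for some $v\in A_z$. Consequently $\xi\in z+w+Q+\eta B_\infty$ for every $w\in v+Q$. Fubini's theorem and Anderson's inequality give
$$\begin{aligned}|Q|\,P\big(\xi\in A\cap(z+\mathcal T_m+\eta B_\infty)\big)&\le\int_{A_z+Q}P(\xi\in z+w+Q+\eta B_\infty)\,dw\\&\le|A_z+Q|\,P(\xi\in Q+\eta B_\infty).\end{aligned}$$
Since $\frac12(A_z+Q)-\frac12(A_z+Q)\subset A_0+Q$, the Brunn–Minkowski inequality gives $|A_z+Q|\le|A_0+Q|$. Summing over $z$,
$$P(\xi\in A)\le e^{o(N)}\frac{|A_0+Q|}{|Q|}\,P(\xi\in Q+\eta B_\infty).\tag{4}$$

We apply (4) twice. Let $\Theta(r)=(\varphi(X,r)-\varphi_2(X,r))/N$.

First take $A=RB_2$ and $Q=(1-\eta)U_m$. Then $A_0+Q\subset(R+1)E_m$ and $Q+\eta B_\infty\subset B_\infty$. By Lemma 5,
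$$\limsup \Theta\le-\log R+(1+\varepsilon)\log\frac{R+1}{(1-\eta)\sqrt\gamma}.$$

Next take $A=B_\infty$ and $Q=aE_m$ with $a\le1$. Then $A_0=(1+\eta)U_m$ and $Q+\eta B_\infty\subset(a+\eta)B_2$. By (3) and Lemma 5,
$$\liminf \Theta\ge-\log(a+\eta)-(1+\varepsilon)\log\frac{(1+\eta)e^{C\sqrt a}\sqrt\gamma}{a}.$$

Let $\varepsilon,\eta\to0$, and then $R\to\infty$ and $a\to0$. This shows that $\Theta\to-\frac12\log\gamma$. Lemma 5 and (A) now give (2). ∎

**Two sufficient conditions.** Let $c_0=1$ and $c_k(s)=\sqrt2\cos\pi ks$ for $k\ge1$.

**(A′)** Suppose $D$ is regularly varying of index $\rho>1$. By convexity, $D'(y)\sim\rho D(y)/y$. So (A) holds for any $N\sim\rho D(2L)/(2L)$, because then $y_r\sim2L$.

**(B′)** Let $S_r$ be either the span of $\{c_k:k\le(1+\varepsilon)N\}$ or the space $\mathcal T_{\lfloor(1+\varepsilon)N/2\rfloor}$. On these spaces $\sup_{\mathbb R}|h|\le C\sqrt N\|h\|_2$. So (B) holds if $E\operatorname{dist}_\infty(X,S_r)=o(r)$ for every $\varepsilon>0$.

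*Proof of Theorem 1(d).* The eigenvalues are $e^{-|k|^\nu}$, $k\in\mathbb Z$. Thus
$$D(y)-\sum_k(y-|k|^\nu)_+=\sum_k\log\big(1+e^{-|y-|k|^\nu|}\big)=o(y^{1/\nu}).$$
Indeed, the last sum differs from the corresponding integral by $O(1)$, and dominated convergence applies after rescaling by $y^{1/\nu}$. Hence (A′) holds with $N=2(2L)^{1/\nu}$. Condition (B′) holds because $\sum_{k>(1+\varepsilon)N/2}e^{-k^\nu/2}=o(r)$. Apply (2). ∎

## 4. Intermediate densities

Let $f=e^{-G}$ be intermediate. Put $g_M=(M-G)_+$ and, for large $M$, $l_M=G^{-1}(M)$. The function $G$ is $\theta$-Hölder, so $M=O(l_M^\theta)$. As $l\to\infty$,
$$|G(sl)-G(l)|\to\infty\quad(0<s\ne1),\qquad G(sl)-G(l)\ge4\log s\quad(\text{all }s\ge1).\tag{5}$$
In particular, $l_{M+c}\sim l_M$ for fixed $c$.

Suppose that $h$ has bounded $\theta$-Hölder constant, and let $\operatorname{Var}h$ be its total variation. Bounding $\|h(\cdot+s)-h\|_2^2$ by the product of the $L_\infty$ and $L_1$ norms gives
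$$\mathcal E(h)\le C\int_0^\infty\min(s^\theta,\|h\|_\infty)\,\min(s\operatorname{Var}h,\|h\|_1)\,\frac{ds}{s^2}.\tag{6}$$
Thus $\mathcal E(g_M)=O(M^2\log l_M)$. If moreover $\|h\|_\infty+\operatorname{Var}h=O(1)$ and $\|h\|_1=O(l_M)$, then $\mathcal E(h)=O(\log l_M)$. Since $\sqrt{\mathcal E}$ is a seminorm, such an $h$ satisfies
$$\mathcal E(g_M+h)-\mathcal E(g_M)=O(M\log l_M)=o(l_M).\tag{7}$$

**Lemma 7.** With $M=y+\log2\pi$, as $y\to\infty$,
$$D(y)=\frac1{2\pi}\int g_M+\mathcal E(g_M)+o(l_M).$$

This is the Szegő–Kac–Akhiezer formula, but on a fixed interval and for a growing symbol.

*Proof.* **Step 1: a Toeplitz inequality.** Let $w$ be a real continuous function on the circle, with Fourier coefficients $w_j$ and $\mathcal E_\circ(w):=\sum_{j\ge1}j|w_j|^2<\infty$. Put $\Psi_n(w)=\log\det\mathsf T_n(e^w)-nw_0$, where $\mathsf T_n$ is the $n\times n$ Toeplitz matrix. We use three classical facts [17]:

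- $\Psi_n$ is convex, by Heine's integral formula.
- $\Psi_n(w)$ increases to $\mathcal E_\circ(w)$, by the strong Szegő theorem.
- $\Psi_n(\tilde w)=\mathcal E_\circ(\tilde w)$ if $e^{-\tilde w}$ is a trigonometric polynomial of degree less than $n$. This is the Bernstein–Szegő case.

For such a $\tilde w$, for $h=w-\tilde w$ and for $s>0$,
$$\Psi_n(w)-\Psi_n(\tilde w)\ge\frac{\Psi_n(\tilde w)-\Psi_n(\tilde w-sh)}s\ge\frac{\mathcal E_\circ(\tilde w)-\mathcal E_\circ(\tilde w-sh)}s.$$
Letting $s\to0$ gives
$$\mathcal E_\circ(w)-\mathcal E_\circ(w-\tilde w)\le\Psi_n(w)\le\mathcal E_\circ(w).\tag{8}$$

**Step 2: passage to the line.** Fix $\theta'\in(\theta,1)$ and a probability density $\varrho$ with spectrum in $[-\frac12,\frac12]$ such that $\varrho(v)\le Ce^{-c|v|^{\theta'}}$. As in [1, §3.1], one can take a multiple of $\prod_j(\sin(b_jv)/(b_jv))^2$, where $b_j$ is proportional to $j^{-1/\theta'}$ and $\sum b_j=\frac14$. Define
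$$g=\log(1+e^{M-G}),\qquad e^{-\tilde g}=e^{-g}*\varrho.$$
Keep $y$ fixed and apply (8) with
$$e^{w(\vartheta)}=1+\sum_j(e^g-1)(n\vartheta+2\pi nj),\qquad e^{-\tilde w(\vartheta)}=1+\sum_j(e^{-\tilde g}-1)(n\vartheta+2\pi nj).$$
The second expression is a trigonometric polynomial of degree at most $n/2$, and it is positive for large $n$.

The entries of $\mathsf T_n(e^w)$ are $\delta_{jk}+n^{-1}e^yE[X(j/n)X(k/n)]$. The kernel is continuous, so these determinants tend to $e^{D(y)}$.

The functions $g,\tilde g$ and their derivatives decay faster than any power. Hence, in the variable $u=n\vartheta\in[-\pi n,\pi n]$, the functions $w,\tilde w$ differ from $g,\tilde g$ by $O(n^{-2})$, and their Hölder constants and variations are bounded in $n$. In particular $nw_0\to\frac1{2\pi}\int g$. In the identity
$$\mathcal E_\circ(w)=\frac1{8\pi^2}\int_{-\pi n}^{\pi n}\frac{ds}{(2n\sin(s/2n))^2}\int_{-\pi n}^{\pi n}\Big(w\big(\tfrac{u+s}n\big)-w\big(\tfrac un\big)\Big)^2du,$$
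the inner integral is $O(\min(|s|^{1+\theta},1))$ uniformly in $n$. By dominated convergence, $\mathcal E_\circ(w)\to\mathcal E(g)$. The same argument applies to $w-\tilde w$. Therefore
$$\mathcal E(g)-\mathcal E(g-\tilde g)\le D(y)-\frac1{2\pi}\int g\le\mathcal E(g).$$

**Step 3: the errors.** The functions $g$ and $\tilde g$ are $\theta$-Hölder uniformly in $M$. For $h=g-\tilde g$ we have
$$e^{h(u)}=\int e^{g(u)-g(u-v)}\varrho(v)\,dv,$$
so $\|h\|_\infty\le C$. With $\varrho_1(v)=Ce^{C|v|^\theta}\varrho(v)$, it follows that
$$|h(u)|\le\int|g(u)-g(u-v)|\varrho_1(v)\,dv,\qquad|\tilde g'|\le|g'|*\varrho_1.$$
Thus $\|h\|_1+\operatorname{Var}h\le C\operatorname{Var}g=O(M)$. By (6), $\mathcal E(h)=O(M)=o(l_M)$.

Finally, $g-g_M=\log(1+e^{-|M-G|})$ has bounded supremum, variation and Hölder constant. Its integral is $o(l_M)$, by (5) and dominated convergence. So (7) allows us to replace $g$ by $g_M$. ∎

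*Proof of Theorem 2.* Take $N=l/\pi$, so that $y_r=G(l)-\log\pi$. We have $\int(g_{M+c}-g_M)=2cl_M+o(l_M)$, and (7) applies to this difference. Hence Lemma 7 gives (A).

For (B), put $\sigma=(1+\varepsilon)l$. Write $X=V+Z$, where the independent processes $V$ and $Z$ carry the frequencies $|u|\le\sigma$ and $|u|>\sigma$. By (5),
$$E\sup_{[0,1/l]}Z^2\le4\int_\sigma^\infty\Big(1+\frac{u^2}{l^2}\Big)f(u)\,du=o(lf(l))=o(r^2).$$
The correlation inequality over $\lceil l\rceil$ intervals gives $P(\|Z\|_\infty\le\eta r)=e^{-o(l)}$. Summing over unit intervals gives
$$E\sup_{t\in\mathbb R}\frac{V(t)^2}{(1+|t|)^2}\le C\int(1+u^2)f(u)\,du.$$
So $V/r\in S_r:=\mathcal B(\sigma,r^{-2})$ with probability tending to 1. Since $L=O(l^\theta)$, condition (B) holds with any exponent in $(\theta,1)$.

Theorem 3 and Lemma 7 now give the equality in (1). Next,
$$\tfrac12\|g_M\|_1=\int_0^luG'(u)\,du+O(l),$$
and the integral divided by $l$ tends to infinity. By (6), $\mathcal E(g_M)\le CM^{1-\theta}\|g_M\|_1^\theta=o(\|g_M\|_1)$. This proves the equivalence in (1).

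We turn to Tsirelson's bound. We have $2\pi\operatorname{Ts}=\sup_uu[G(l)-G(u)+\log(\pi u/l)]$. The bracket is negative for $u>2l$, by (5). Hence
$$2\pi\operatorname{Ts}(r)=\sup_{u\le l}u(G(l)-G(u))+O(l),\tag{9}$$
and the $O(l)$ term is negligible, again by (5).

Suppose $uG'(u)$ is eventually nondecreasing. Setting it to zero on an initial interval changes $\int_0^luG'$ by $O(1)$, so we may assume it is nondecreasing. Then $\psi(s)=G(l)-G(le^{-s})$ is concave. By Jensen's inequality,
$$\int_0^luG'(u)\,du=l\int_0^\infty\psi(s)e^{-s}ds\le l\psi(1).$$
Taking $u=l/e$ in (9) gives $\varphi\le(e+o(1))\operatorname{Ts}$.

For $Y_\alpha$, (1) gives the stated asymptotics of $\varphi$. Here $\psi(s)\le s\alpha(\log l)^{\alpha-1}$. Since $se^{-s}\le1/e$, (9) gives $\operatorname{Ts}\le(1+o(1))\varphi/e$.

For the counterexample, put $u_j=e^{j^2}$ for $j\ge0$. Let $G=0$ on $[0,1]$ and, for $j\ge1$,
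$$uG'(u)=\begin{cases}j,&u_{j-1}<u\le u_j/j,\\ ju_j/u,&u_j/j<u\le u_j.\end{cases}$$
This density is intermediate. Choose $r$ so that $l=u_j$. Then $\int_0^luG'\ge jl\log j$. On the other hand, $G'(v)\le jl/v^2$ for all $v\le l$, so the supremum in (9) is at most $jl$. Hence $\varphi/\operatorname{Ts}\to\infty$ along this sequence. ∎

*Proof of Theorem 1(a).* Here $l\sim(2L)^{1/\nu}$, so we may take $N=(2L)^{1/\nu}/\pi$ in (2). Apply Lemma 7. We have $g_M(u)=Mh(u/M^{1/\nu})$ with $h(u)=(1-|u|^\nu)_+$. Thus $\int g_M=\frac{2\nu}{\nu+1}M^{1+1/\nu}$ and $\mathcal E(g_M)=M^2\mathcal E(h)$. Integrating by parts,
$$\begin{aligned}\mathcal E(h)&=-\frac1{4\pi^2}\iint h'(u)h'(v)\log|u-v|\,du\,dv\\&=\frac\nu{2\pi^2}\int_0^1s^{\nu-1}\log\frac{1+s}{1-s}\,ds=\frac\nu{\pi^2}\sum_{j\ge0}\frac1{(2j+1)(2j+1+\nu)}.\qquad∎\end{aligned}$$

## 5. Proof of Theorem 1(b)

We use standard identities for the Jacobi functions of modulus $\kappa$ [19, Ch. XXII]. Define an increasing bijection $\tau$ of $[0,1]$ by
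$$\tanh(\pi\tau(s)/2)=w(s):=\kappa\operatorname{sn}^2(\mathbf Ks).$$
We apply Theorem 3 to $X=X_1\circ\tau$, which has the same uniform norm as $X_1$.

**Condition (B′).** On the lines $\operatorname{Im}z=\pm\mathbf K'/2$ we have $\kappa|\operatorname{sn}z|^2=1$. By the maximum principle, $|w|<1$ in the strip $|\operatorname{Im}s|<\beta/(2\pi)$. So $\tau$ is even, 2-periodic and analytic there, with $|\operatorname{Im}\tau|<\frac12$.

For each $\beta'\in(0,\beta)$, shifting the contour gives, with some $c<1$,
$$E\langle X,c_k\rangle^2=\int|\langle e^{iu\tau},c_k\rangle|^2e^{-|u|}du\le Ce^{-k\beta'}\int e^{(c-1)|u|}du.$$
Taking $\beta'$ close to $\beta$ proves (B′) for $N=2L/\beta$.

**A solvable kernel.** The density $f_*(u)=1/(2\cosh u)$ has covariance $\frac\pi2\operatorname{sech}(\pi t/2)$. After the time change, this becomes
$$K_*(s,s')=\frac\pi2\,\frac{\sqrt{(1-w(s)^2)(1-w(s')^2)}}{1-w(s)w(s')}.$$
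The addition formula and the Fourier series of $\operatorname{dn}$ give
$$\frac{2\operatorname{dn}(\mathbf Ks)\operatorname{dn}(\mathbf Ks')}{1-w(s)w(s')}=\operatorname{dn}(\mathbf K(s+s'))+\operatorname{dn}(\mathbf K(s-s'))=\frac\pi{\mathbf K}\sum_{k\ge0}\frac{c_k(s)c_k(s')}{\cosh k\beta}.$$
Therefore
$$K_*(s,s')=\omega(s)\omega(s')\sum_{k\ge0}\frac{c_k(s)c_k(s')}{\cosh k\beta},$$
where, by the duplication formula,
$$\omega(s)^2=\frac{\pi^2}{4\mathbf K}\,\frac{1-w(s)^2}{\operatorname{dn}^2(\mathbf Ks)}=\frac{\pi^2}{2\mathbf K}\,\frac{\operatorname{sn}(\mathbf Ks)\operatorname{sn}(\mathbf K-\mathbf Ks)}{\operatorname{sn}(2\mathbf Ks)}.$$
The function $\omega$ is continuous and positive on $[0,1]$. The product formula for $\operatorname{sn}$ gives $\int_0^1\log\operatorname{sn}(\mathbf Ks)\,ds=-\beta/4-\frac12\log\kappa$. Hence
$$\Omega:=\int_0^1\log\omega^2=\log\frac{\pi^2}{2\mathbf K\sqrt\kappa}-\frac\beta4.$$

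For a finite index set $J$, let $m_J=\det(\int\omega^2c_jc_k)_{j,k\in J}$. With $D_*(y)=\log\det(I+e^yK_*)$, expansion in principal minors gives
$$e^{D_*(y)}=\sum_Jm_J\prod_{k\in J}\frac{e^y}{\cosh k\beta}.$$
Adding one index to $J$ multiplies $m_J$ by a number between $\min\omega^2$ and $\max\omega^2$. Put $n=\lfloor y/\beta\rfloor$. The whole sum therefore exceeds its term $J=\{0,\dots,n-1\}$ by at most the factor
$$\prod_{k<n}(1+Ce^{k\beta-y})\prod_{k\ge n}(1+Ce^{y-k\beta})=O(1).$$
Szegő's theorem on an interval [18, Ch. XII] states that $n^{-1}\log m_{\{0,\dots,n-1\}}\to\Omega$. We conclude that
$$D_*(y)=\frac{y^2}{2\beta}+\frac y\beta\Big(\frac\beta4+\log\frac{\pi^2}{\mathbf K\sqrt\kappa}\Big)+o(y).\tag{10}$$
By convexity, $D_*'(y)=O(y)$.

**Return to $e^{-|u|}$.** We have $e^{-|u|}=f_*(u)(1+e^{-2|u|})$. For fixed $R$, let $K_R$ be the time-changed covariance operator of the density $f_*\mathbf 1_{[-R,R]}$. Then $K_R\le K_*$ and $0\le K-K_*\le e^{-2R}K_*+K_R$. Concavity of $\log\det$ gives
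$$0\le D(y)-D_*(y)\le\operatorname{tr}\big[(e^{-y}+K_*)^{-1}(K-K_*)\big]\le e^{-2R}D_*'(y)+\operatorname{tr}\big[(e^{-y}+K_R)^{-1}K_R\big].$$
Taylor expansion of $e^{iu\tau}$ shows that the eigenvalues of $K_R$ after the $j$ largest sum to at most $CR^{2j}/j!^2$. So the last trace is at most $j+Ce^yR^{2j}/j!^2$. Taking $j=\lceil\varepsilon y\rceil$ with $\varepsilon$ arbitrarily small shows that this trace is $o(y)$.

Since $R$ is arbitrary, $D$ also satisfies (10). Thus (A′) holds with $N=2L/\beta$. Substituting $y=2L+\log\frac{2L}{e\gamma\beta}$ in (10) and using (2) proves (b). ∎

## 6. Proof of Theorem 1(c)

We apply Theorem 3 to $X(s)=X_\nu(\frac12+\frac12\cos\pi s)$. Let $\mu$ be the arcsine probability measure on $[-1,1]$, let $T_k$ be the Chebyshev polynomials, and let $J_k$ be the Bessel functions. Then $\int e^{ivx}T_k(x)\,d\mu=i^kJ_k(v)$. Since $|J_k(v)|\le|v/2|^k/k!$,
$$E\langle X,c_k\rangle^2\le2\int J_k(u/2)^2f(u)\,du\le e^{-2pk\log k+O(k)}.$$
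This gives (B′) with $N=L/(p\log L)$. It remains to compute $D$.

Let $\Delta$ be the Vandermonde determinant. The squared norms of the monic Chebyshev polynomials in $L_2(\mu)$ are $h_0=1$ and $h_k=2\cdot4^{-k}$ for $k\ge1$. For $v\in\mathbb R^n$ put
$$\operatorname{Gr}(v)=\det\Big(\int e^{i(v_j-v_k)x}d\mu(x)\Big)_{j,k\le n},\qquad\operatorname{Gr}_0(v)=\Delta(v)^2\prod_{k<n}\frac{h_k}{k!^2}.$$
We use the Harish-Chandra–Itzykson–Zuber formula, in which $U$ is a Haar unitary matrix:
$$\det(e^{z_jx_k})=\frac{\Delta(z)\Delta(x)}{\prod_{k<n}k!}\,E\exp\operatorname{tr}\big(\operatorname{diag}(z)\,U\operatorname{diag}(x)\,U^*\big).\tag{11}$$

**Lemma 8.** For all real $v$, $\operatorname{Gr}(v)\le\operatorname{Gr}_0(v)$. If $\max|v_j|\le R\le n/16$, then $\operatorname{Gr}(v)\ge e^{-CR^2}\operatorname{Gr}_0(v)$.

*Proof.* Andréief's identity gives $\operatorname{Gr}(v)=\frac1{n!}\int|\det(e^{iv_jx_k})|^2d\mu^n$ and $\frac1{n!}\int\Delta^2d\mu^n=\prod_{k<n}h_k$. The upper bound now follows from (11).

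For the lower bound, we may assume the points are distinct. Bisect $[-R,R]$ repeatedly, each time keeping a half that contains at least half of the remaining points. Number the points so that those kept longer come first. Then for $1\le k<n$, the points $v_1,\dots,v_{k+1}$ lie in an interval of length $\ell_k=8Rk/n\le k/2$.

Let $d_k$ be the distance in $L_2(\mu)$ from $e^{iv_{k+1}x}$ to the span of the preceding exponentials, so that $\operatorname{Gr}(v)=\prod_{1\le k<n}d_k^2$. A common translation of the $v_j$ preserves $d_k$. To estimate $d_k$ we may therefore assume that $v_1+\dots+v_k=0$, and hence $|v_j|\le\ell_k$ for $j\le k+1$.

Define a linear map by $\mathcal IT_m=(T_{m+1}-T_{m-1})/(2m)$ for $m\ge1$. By the Bessel recurrence, $\mathcal I$ multiplies the transform $\int e^{ivx}(\cdot)\,d\mu$ by $i/v$. Summing the absolute values of the Chebyshev coefficients gives
$$\|\mathcal I^jT_k\|_{L_2(\mu)}\le(k-j)!/k!\le(e/k)^j,\qquad j\le k.$$
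Let $s_j$ be the elementary symmetric functions of $v_1,\dots,v_k$, and put $\phi=\sum_{j=0}^ki^js_j\mathcal I^jT_k$. Then
$$\int e^{ivx}\phi(x)\,d\mu=i^k\frac{J_k(v)}{v^k}\prod_{j\le k}(v-v_j).\tag{12}$$

Since $s_1=0$ and $|1+z|\le e^{\operatorname{Re}z+|z|^2/2}$, we have $|\prod_{j\le k}(1+zv_j)|\le e^{|z|^2k\ell_k^2/2}$. Put $\rho=e\ell_k/\sqrt k$ and $\lambda=\max(2,1/\rho)$. Cauchy's estimate on $|z|=\lambda e/k$ gives $|s_j|(e/k)^j\le\lambda^{-j}e^{\lambda^2\rho^2/2}$. Summing over $j\ge2$,
$$\|\phi\|_{L_2(\mu)}\le2^{-1/2}+C\rho^2e^{2\rho^2}\le2^{-1/2}e^{C\rho^2}.$$

The positive zeros of $J_k$ exceed $k$, and their inverse squares sum to $1/(4k+4)$. The product formula for $J_k$ therefore gives
$$\frac{J_k(v)}{v^k}\ge\frac{e^{-v^2/(2k)}}{2^kk!},\qquad|v|\le k/2.$$
The transform (12) vanishes at $v_1,\dots,v_k$. Evaluating it at $v_{k+1}$ and applying the Cauchy–Schwarz inequality yields
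$$d_k^2\ge\frac{h_k}{k!^2}\,e^{-C\ell_k^2/k}\prod_{j\le k}(v_{k+1}-v_j)^2.$$
Multiply over $k$ and use $\sum_{k<n}\ell_k^2/k\le32R^2$. ∎

**The Fredholm coefficients.** Computing the determinant on the frequency side gives
$$e^{D(y)}=\sum_{n\ge0}F_ne^{ny},\qquad F_n=\frac1{n!}\int\operatorname{Gr}(u/2)\prod_jf(u_j)\,du.$$
Replacing $\operatorname{Gr}$ by $\operatorname{Gr}_0$ gives
$$F_n^0=\prod_{k<n}\frac{4^{-k}h_kH_k}{k!^2},$$
where $H_k$ is the squared norm of the $k$th monic orthogonal polynomial for the weight $f$. The strong asymptotics for Freud weights [6, 10] state that
$$H_k\sim2\pi\big(a_\nu k^{1/\nu}/2\big)^{2k+1}e^{-2k/\nu}.$$
For $\nu=\infty$ this is the Legendre asymptotics $H_k\sim\pi4^{-k}$. By Stirling's formula, the $k$th factor of $F_n^0$ is asymptotic to $8(b/(k+\frac12))^{p(2k+1)}$. The midpoint rule gives
$$\log F_n^0=-pn^2\Big(\log\frac nb-\frac12\Big)+n\log8+o(n).\tag{13}$$

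The ratio $F_n/F_n^0$ is the mean of $(\operatorname{Gr}/\operatorname{Gr}_0)(u/2)$ under the probability density proportional to $\Delta(u)^2\prod f(u_j)$. Under this law, $\max|u_j|\le C_0n^{1/\nu}$ with probability tending to 1, provided $C_0$ is large.

This is trivial for $\nu=\infty$. For finite $\nu$, the one-point intensity is $f\sum_{k<n}P_k^2$, where the $P_k$ are the orthonormal polynomials. Since $\int_{|u|\le n^{1/\nu}}P_k^2\le e^n$, a Legendre expansion gives $|P_k(u)|\le(C|u|n^{-1/\nu})^n$ for $|u|\ge n^{1/\nu}$. The exceptional probability is thus at most
$$2n^{1+1/\nu}\int_{C_0}^\infty(C^2s^2e^{-s^\nu})^n\,ds\to0.$$
Since $n^{1/\nu}=o(n)$, Lemma 8 gives
$$\log(F_n/F_n^0)=O(n^{2/\nu}).\tag{14}$$
This is $o(n)$ when $\nu>2$.

**The case $\nu=2$.** In the variable $x=\cos\pi s$, the covariance is $\sqrt\pi e^{-(x-x')^2/16}$. Also $H_k=\sqrt\pi\,k!\,2^{-k}$. Computing $F_n$ on the time side by (11) gives
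$$F_n/F_n^0=Ee^{-Z},\qquad Z=\tfrac18\big(\operatorname{tr}\Xi^2-\operatorname{tr}(\Xi U\Xi U^*)\big)\in[0,n/4].$$
Here $\Xi=\operatorname{diag}(x_j)$ is independent of $U$, and $x$ has law proportional to $\Delta(x)^2d\mu^n$.

By Weyl's integration formula, the $x_j$ are the cosines of the eigenangles of a Haar matrix $O\in SO(2n)$. Thus $\operatorname{tr}\Xi=\frac12\operatorname{tr}O$ and $\operatorname{tr}\Xi^2=\frac n2+\frac14\operatorname{tr}O^2$. The means of $\operatorname{tr}O$ and $\operatorname{tr}O^2$ are bounded, and $E_U\operatorname{tr}(\Xi U\Xi U^*)=(\operatorname{tr}\Xi)^2/n$.

These three traces are $C\sqrt n$-Lipschitz functions of $O$ or $U$ in the Hilbert–Schmidt metric. On both groups, a 1-Lipschitz function deviates from its mean by more than $t$ with probability at most $2e^{-cnt^2}$ [11, Ch. 5]. Hence $P(|Z/n-\frac1{16}|>\varepsilon)\le Ce^{-c_\varepsilon n^2}$ for large $n$. It follows that
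$$\log(F_n/F_n^0)=-n/16+o(n).\tag{15}$$

**Summation.** Put $M=y+\log8-\frac1{16}\mathbf 1_{\{\nu=2\}}$ and $n_0=y/(2p\log y)$. By (13)–(15),
$$\log(F_ne^{ny})=\Phi(n)+\epsilon_n,\qquad\Phi(s)=Ms-ps^2\Big(\log\frac sb-\frac12\Big).$$
Here $\epsilon_n$ does not depend on $y$. It is $o(n)$ for $\nu\ge2$ and $O(n^{2/\nu})$ for $1<\nu<2$.

The terms with $n>3n_0$ sum to $o(1)$. The function $\Phi$ is maximal at $s=be^W\sim n_0$, where $We^W=M/(2pb)$. Rounding $s$ to an integer costs $O(\log n_0)$, and so does replacing the remaining sum by its largest term. Hence
$$D(y)=\frac{M^2}{4p}\Big(\frac1W+\frac1{2W^2}\Big)+\begin{cases}o(n_0),&\nu\ge2,\\O(n_0^{2/\nu}),&1<\nu<2.\end{cases}$$
In particular, $D(y)\sim y^2/(4p\log y)$, so (A′) holds with $N=L/(p\log L)$. Formula (2) completes the proof. ∎
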